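# Oblique Rotation Identifies Correlated Non-Gaussian Factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Factor rotation has a statistical justification when the latent factors are independent and non-Gaussian. The factors met in applications are usually correlated. This paper shows that non-Gaussianity identifies correlated factors too. Suppose that the factors have unknown marginal distributions and an unknown Gaussian copula, and that their joint law is not singular. Then every non-Gaussian factor is determined, up to scale, by the law of any invertible linear mixture. For factors with densities, the whole rotation is identifiable if and only if at most one factor is Gaussian. This is the criterion of Independent Components Analysis, now with an arbitrary latent correlation matrix. It requires no sparsity, kurtosis, moments or genericity. Under any positive smooth copula density, a factor is still identified if it is sparse, nonnegative or non-smooth. In the Gaussian copula model, an oblique rotation of the principal components estimates the factors, their correlations and their loadings, at the rate given by the standard perturbation bound for PCA. Applications include the classical factor model and a version of the Correlated Topic Model.

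---

Thurstone (1947) regarded mental abilities as correlated, and he rotated his axes obliquely. If the factors are Gaussian, no choice of axes fits better than another (Anderson and Rubin, 1956). Rohe and Zeng (2020) answered this objection with Maxwell's theorem: independent variables are rotationally invariant only when they are Gaussian. They proved that Varimax applied to principal components estimates independent leptokurtic factors. More generally, the Darmois–Skitovich theorem identifies independent factors when at most one is Gaussian. This is the foundation of Independent Components Analysis, or ICA (Comon, 1994).

That answer does not reach Thurstone's own setting. An orthogonal rotation of principal components returns uncorrelated columns, so it cannot estimate correlated factors. Some restriction on the dependence is unavoidable, since otherwise every linear mixture of the factors is an equally good set of factors. The standard way to allow arbitrary marginals together with correlation is the Gaussian copula, also called the nonparanormal model (Liu, Lafferty and Wasserman, 2009).

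**Definition 1.** A random vector $S\in\mathbb R^k$ has a **Gaussian copula** if it has the law of $(f_1(X_1),\dots,f_k(X_k))$. Here the $f_j:\mathbb R\to\mathbb R$ are nondecreasing, $X\sim N(0,\Sigma)$, and $\Sigma$ is an invertible correlation matrix.

Every vector with independent coordinates has this form, with $\Sigma=I$. So do correlated log-normal factors and sparse factors such as $\max(X_j-1,0)$. The main result, Theorem 3.1, says that the axes are identifiable when both $\Sigma$ and the $f_j$ are unknown, unless factors are Gaussian.

The closest earlier work is Copula Component Analysis (Ma and Sun, 2007; Keziou et al., 2014), which proposes algorithms for separating sources linked by a copula. I know of no earlier proof that the Gaussian copula model is identifiable. Mesters and Zwiernik (2024) and Ribot, Seigal and Zwiernik (2025) identify dependent sources under genericity conditions, but their sources remain uncorrelated. Other work on correlated factors uses further structure, such as a tree (Bach and Jordan, 2003), rows that load on a single factor (Cui et al., 2026), or data from several domains (Xu et al., 2026).

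Section 1 gives the estimator. Section 2 treats general dependence, and Section 3 gives the main identification theorem. Section 4 treats estimation in the semi-parametric factor model of Rohe and Zeng, where $A\in\mathbb R^{n\times d}$ is observed and $\mathbb E(A\mid Z,Y)=ZBY^T$, with $Z\in\mathbb R^{n\times k}$ and $Y\in\mathbb R^{d\times k}$. Section 5 gives applications. The proofs are in the appendices.

**Key Notation:** The number of factors $k$ is fixed. $\mathcal P(k)$ is the set of signed permutation matrices. $\Phi$ is the standard normal distribution function, and $C_\Sigma$ is the copula of $N(0,\Sigma)$. The spectral norm is $\|\cdot\|$, the Frobenius norm is $\|\cdot\|_F$, and $\sigma_k$ is the $k$th singular value. A law is **singular** if it is carried by a Lebesgue null set. A factor $S_j$ is **retained** by a matrix $M$ if some row of $M$ is a nonzero multiple of $e_j^T$.

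## 1. `gcr`: Gaussian Copula Rotation

Let $V\in\mathbb R^k$ have distribution function $F$ and marginals $F_j$. Define
$$
D(V)=\min_\Sigma\int\big|F(t)-C_\Sigma(F_1(t_1),\dots,F_k(t_k))\big|\,\gamma(dt),
$$
where $\gamma=N(0,I_k)$ and the minimum is over all correlation matrices. For an $n\times k$ matrix, apply $D$ to the empirical law of its rows. This adapts minimum distance from independence (Brown and Wegkamp, 2002).

**Algorithm: `gcr`.** The input is $A$, the dimension $k$, and a noise level $\delta_n>0$.

1. **Centering.** Subtract the column means of $A$ to get $\breve A$.
2. **SVD.** Let $\widehat U$ contain the top $k$ left singular vectors of $\breve A$.
3. **Oblique rotation.** Among $k\times k$ matrices with unit columns, let $\widehat W$ minimize
$$
\frac{D(\sqrt n\,\widehat UW)+\delta_n}{|\det W|}.\tag{1}
$$

The output consists of the factors $\widehat Z=\sqrt n\,\widehat U\widehat W$, their correlation matrix $\widehat\Gamma=\widehat W^T\widehat W$, and the loadings $\widehat\Lambda=(\widehat Z^T\widehat Z)^{-1}\widehat Z^T\breve A$.

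**Remark 1.1.** Identical columns have a degenerate Gaussian copula. The determinant and $\delta_n$ prevent this collapse, without a known bound on the factor correlations.

## 2. Rotational invariance, simple structure, and dependence

> Thurstone located his axes with hyperplanes of zeros. Under smooth dependence, any irregularity in a factor's marginal distribution serves the same purpose.

Say that $S$ has **$C^r$ dependence** if it has the law of $(F_1^{-1}(U_1),\dots,F_k^{-1}(U_k))$, where the $U_j$ are uniform and $U$ has a positive $C^r$ density on $(0,1)^k$. The law of such an $S$ is not singular exactly when every marginal has a nonzero absolutely continuous part. Atoms are allowed.

**Theorem 2.1.** *Let $0\le r\le\infty$ and let $M$ be invertible. Suppose that $S$ and $MS$ both have $C^r$ dependence and that the law of $S$ is not singular. If $S_j$ is not retained by $M$, then $S_j$ has a $C^r$ density that is positive on all of $\mathbb R$.*

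With $r=0$, this identifies sparse, nonnegative and bounded factors under any positive continuous copula density. With $r=1$, it also identifies Laplace factors. Bounded supports (Cruces, 2010) and density discontinuities (Barin-Pacela et al., 2024) have been used for identification before.

Smooth factors cannot be identified in this generality. A finite mixture of nondegenerate Gaussians has $C^\infty$ dependence in every coordinate system. For such factors, identification needs a model for the dependence.

## 3. The population results: Maxwell's theorem for correlated factors

> Under a Gaussian copula, only Gaussian factors can be lost in a rotation.

**Theorem 3.1.** *Suppose that $S$ has a Gaussian copula and that its law is not singular.*

*(a) If $M$ is invertible and $MS$ has a Gaussian copula, then $M$ retains every non-Gaussian $S_j$.*

*(b) Suppose also that no $S_j$ has an atom. Then every such $M$ is a scaled permutation if and only if at most one $S_j$ is Gaussian.*

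The two copulas may differ, and so may all $2k$ marginals. Thus the theorem adds information even for independent factors: they cannot be confused with a correlated set.

To see the difficulty, write $h_j=f_j^{-1}$ and $\Omega=\Sigma^{-1}$. In the smooth case, the log-density of $S$ is, up to a constant,
$$
-\tfrac12\sum_{i,j}\Omega_{ij}h_i(z_i)h_j(z_j)+\sum_j\log h_j'(z_j).
$$
Under independence this is a sum of univariate functions, and the classical argument removes them one at a time by differencing. That argument cannot isolate the products $h_ih_j$.

The proof instead continues the $h_j$ to the complex plane. Along a suitable line, the first singularity, or the fastest growth, belongs to a single axis, and nothing can cancel it. This forces the $h_j$ that occur in products to be polynomials. Their derivatives have no complex zeros, so they are affine.

**Remark 3.1.** [Purely discrete factors must be excluded] Let $X_1,X_2$ be standard normal with correlation $1/2$. Let $H_0$ and $H_1$ be the distribution functions of $X_1$ given $X_2\le0$ and given $X_2>0$. Then $\psi=H_1\circ H_0^{-1}$ satisfies $\psi(u)<u$. Choose a continuous increasing $F:[0,1]\to(0,1)$ with $F(0)=\psi(F(1))$, and extend it by $F(t-1)=\psi(F(t))$. We may take $F$ non-Gaussian. If $S_1\sim F$ and $S_2\sim\mathrm{Bernoulli}(1/2)$ are independent, then $(S_1+S_2,S_2)$ has the law of $(F^{-1}H_0(X_1),\,1\{X_2>0\})$. This is a Gaussian copula, yet $S_1$ is not retained.

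From here on, in statements about estimation, $S$ has the law of a centered row of $Z$.

**Assumption 1.** [Identification] The rows of $Z$ are iid with unit variances, correlation matrix $\Gamma$ and finite fourth moments. Their law has a Gaussian copula and is not singular. No factor is Gaussian.

**Assumption 2.** [Used only for rates] Either every factor has an atom, or every factor has a density that is continuous and positive on an open interval and zero elsewhere.

**Proposition 3.1.** *Under Assumption 1, let $\mathcal M$ be the set of invertible $M$ for which $MS$ has unit variances.*

*(a) For $M\in\mathcal M$, $D(MS)=0$ if and only if $M\in\mathcal P(k)$.*

*(b) Under Assumption 2, for each $\tau>0$ there is $c>0$ such that $D(MS)\ge c\min_{P\in\mathcal P(k)}\|M-P\|$ for all $M\in\mathcal M$ with $|\det M|\ge\tau$.*

## 4. The estimation theorem

> The unknown marginals and correlations do not slow the rate given by the PCA perturbation bound.

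**Assumption 3.** $\|A-ZBY^T\|\big/\big(\sqrt n\,\sigma_k(BY^T)\big)=O_p(\delta_n)$, where $n^{-1/2}\le\delta_n\to0$.

**Theorem 4.1.** *Under Assumptions 1 and 3, there are $P_n\in\mathcal P(k)$ such that*
$$
\frac{\|\widehat Z-(Z-\mathbb EZ)P_n\|_F}{\sqrt n}
+\|\widehat\Gamma-P_n^T\Gamma P_n\|
+\frac{\|\widehat\Lambda-P_n^TBY^T\|}{\|BY^T\|}
$$
*tends to zero in probability. If Assumption 2 also holds, it is $O_p(\delta_n)$.*

Nothing is assumed about sparsity of $Y$. For a noiseless mixture, as in ICA, the rate is $n^{-1/2}$.

## 5. Classical and modern models with correlated factors

> Theorem 3.1 supplies the missing identification step in models that determine the factors only up to a linear map.

### 5.1 The classical factor model

**Corollary 5.1.** *Let $x=\Lambda^TS+e\in\mathbb R^d$ with $d$ fixed, where $e$ is centered Gaussian noise with diagonal covariance, independent of $S$. Let $S$ satisfy Assumption 1. Suppose that deleting any row of $\Lambda^T$ leaves two disjoint sets of rows of rank $k$. Then the law of $x$ determines $\Lambda$ and the law of $S$, up to the order and signs of the factors.*

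### 5.2 Linear causal models

**Corollary 5.2.** *Let $x=\Psi x+S$, where $\Psi$ is the weight matrix of an unknown acyclic graph. Suppose that $S$ has a density, a Gaussian copula and at most one Gaussian coordinate. Then the law of $x$ determines $\Psi$.*

Shimizu et al. (2006) proved this for independent errors. Here every pair of errors may be correlated. For two variables, the corollary identifies the instrument-free regression of Park and Gupta (2012) without their assumption of a normal error.

### 5.3 Topic models and blockmodels

**Corollary 5.3.** *Let the entries of $A$ be conditionally independent Poisson or Bernoulli variables with mean matrix $\rho_nZBY^T$, where $\rho_n\le1$ and $B$ is fixed and invertible. Suppose that $n\asymp d$, that $Y$ has bounded entries, that $\sigma_k(Y)\ge c\sqrt d$, and that $\max|Z_{ij}|=O_p(\zeta_n)$ with $\zeta_n\ge1$. Put $\Delta_n=n\rho_n$. Then Assumption 3 holds, with $\rho_nB$ in place of $B$, for*
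$$\delta_n=\sqrt{\zeta_n\log n/\Delta_n},$$
*provided that this tends to zero.*

The Bernoulli case covers bipartite degree-corrected mixed membership models with correlated memberships.

In the Correlated Topic Model (Blei and Lafferty, 2007), document $i$ has topic proportions proportional to $e^{\eta_{ij}}$, where $\eta_i$ is a nondegenerate Gaussian vector. Following the modification that Rohe and Zeng make to Latent Dirichlet Allocation, let its length be Poisson with mean proportional to $\sum_je^{\eta_{ij}}$. The word counts are then independent Poisson variables with log-normal factors. Assumptions 1 and 2 hold after scaling, and $\zeta_n=n^{o(1)}$. So under the conditions of Corollary 5.3, `gcr` estimates the topics without anchor words.

## 6. Discussion

The usual defense of factor rotation combines independence with non-Gaussianity. Theorem 3.1 shows that independence can be replaced by an unknown Gaussian copula. Within that model, the correlations between obliquely rotated factors are parameters that the data determine.

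Three limitations remain. First, criterion (1) is not convex. A grid search suffices for Theorem 4.1, but its size is $n^{O(k^2)}$, and no algorithm polynomial in $k$ is given. Second, the constants depend on the factor distribution, as they must near the Gaussian. Third, for other copula families only Theorem 2.1 is proved.

## Appendix A. Proof of Theorem 2.1

Put $V=MS$, and index the coordinates of $S$ and $V$ together as two families. For $\alpha\le k$, set $\ell_\alpha z=z_\alpha$ and $\epsilon_\alpha=1$. For $\alpha=k+a$, set $\ell_\alpha z=(Mz)_a$ and $\epsilon_\alpha=-1$.

Let $\mu_\alpha$ and $F_\alpha$ be the law and distribution function of $\ell_\alpha S$. Let $q_\alpha$ be the density of the absolutely continuous part of $\mu_\alpha$, and put $G_\alpha=\{q_\alpha>0\}$. Call $\alpha$ **shared** if $\ell_\alpha$ is proportional to another $\ell_\beta$. The hypotheses are symmetric in $S$ and $V$. So each claim about an unshared index needs proof only for an index $i\le k$.

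The copula densities $c$ and $\tilde c$ are positive. Hence the laws of $S$ and $V$ are equivalent to the products of their marginals, and every $G_\alpha$ has positive measure. When $S_j$ is not an atom of $\mu_j$, its underlying uniform variable is $F_j(S_j)$. Computing the absolutely continuous part of the law in both coordinate systems gives, for almost every $z$,
$$
c\big((F_\alpha(\ell_\alpha z))_{\alpha\le k}\big)\prod_{\alpha\le k}q_\alpha(\ell_\alpha z)
=|\det M|\,\tilde c\big((F_\alpha(\ell_\alpha z))_{\alpha>k}\big)\prod_{\alpha>k}q_\alpha(\ell_\alpha z).\tag{2}
$$
Fix an unshared $i\le k$. Every row of $M$ then has a nonzero entry outside column $i$.

**Step 1: $\mu_i$ has no singular part.** Let $\lambda$ be the product of the singular part of $\mu_i$ and the absolutely continuous parts of the other $\mu_j$, $j\le k$. It is absolutely continuous with respect to the law of $S$. So its image $M_*\lambda$ is absolutely continuous with respect to $\bigotimes_{\beta>k}\mu_\beta$.

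Each marginal of $M_*\lambda$ is a convolution with an absolutely continuous measure. It therefore gives no mass to a null set carrying the singular part of $\mu_\beta$. It follows that $M_*\lambda$ is absolutely continuous with respect to Lebesgue measure. But $\lambda$ is singular, so $\lambda=0$.

**Step 2: $q_i>0$ almost everywhere.** By (2), the sets $G=\prod_{j\le k}G_j$ and $\tilde G=M^{-1}\prod_{\beta>k}G_\beta$ agree up to a null set. Choose $a$ with $(M^{-1})_{ia}\ne0$, and then $j\ne i$ with $M_{aj}\ne0$.

If $z$ and $z+te_j$ lie in $\tilde G$, so does $y=z+tM_{aj}M^{-1}e_a$. Indeed, $My$ agrees with $M(z+te_j)$ in coordinate $a$ and with $Mz$ elsewhere. For all small $t$, the set $G_j\cap(G_j-t)$ has positive measure. Fubini's theorem now gives
$$G_i+tM_{aj}(M^{-1})_{ia}\subset G_i$$
up to a null set, for all small $t$ of either sign. Thus $G_i$ has full measure.

**Step 3: smoothness.** This step uses the standard averaging method for functional equations (Járai, 2005). Suppose that $F_\alpha\in C^s$ for every unshared $\alpha$, where $s\le r$ is finite. By Step 1 this holds for $s=0$. We show that $u_\alpha=\log q_\alpha$ has a $C^s$ version. Then $F_\alpha\in C^{s+1}$, and induction proves the theorem.

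Let $J$ be the set of shared $j\le k$. Choose a compact set $K\subset\prod_{j\in J}G_j$ of positive measure on which all shared $F_\alpha(\ell_\alpha z)$ stay in a compact subset of $(0,1)$. If $J$ is empty, ignore $K$. The shared densities cancel in (2), up to a constant. So for almost every $z$ with $z_J\in K$,
$$
\sum_{\alpha\text{ unshared}}\epsilon_\alpha u_\alpha(\ell_\alpha z)=H(z).
$$
Here $H$ is $C^s$ in the unshared coordinates. It and those derivatives are locally bounded, uniformly over $z_J\in K$.

For each of the $m$ unshared indices $\beta\ne i$, choose $v_\beta$ with $\ell_\beta v_\beta=0$ and $\ell_iv_\beta=1$. Apply the $m$ difference operators with increments $tv_\beta$. For $0<t<t_0$, with $t_0$ small, at least half of $K$ remains in $K$ under all the resulting shifts. Average over those $z_J$, and over the other unshared coordinates in $[0,1]$. For almost every $(x,t)$ we obtain
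$$
\sum_{l=0}^m(-1)^l\binom ml u_i(x+lt)=H_t(x),\tag{3}
$$
where $H_t\in C^s$, with local bounds that are uniform in $t$.

Given $R$, choose $L$ so that $|u_i|>L$ on a subset of $[-R,R+mt_0]$ of measure less than $t_0/m$. For each $|x|\le R$, a set of $t\in(0,t_0)$ of positive measure satisfies $|u_i(x+lt)|\le L$ for all $1\le l\le m$. So (3) shows that $u_i$ is essentially locally bounded.

Now integrate (3) against a smooth probability density compactly supported in $(0,t_0)$. The terms with $l\ge1$ become smooth in $x$, and the right side is $C^s$. Hence $u_i$ has a $C^s$ version. ∎

## Appendix B. Proof of Theorem 3.1

### B.1 The case with no shared axes

**Proposition B.1.** *Under the hypotheses of Theorem 3.1(a), if no index is shared, then every $S_j$ is Gaussian.*

*Proof.* By Theorem 2.1, each $h_\alpha=\Phi^{-1}\circ F_\alpha$ is smooth with positive derivative. Put $w_\alpha=\log h_\alpha'$. Let $\Omega$ and $\tilde\Omega$ be the inverse correlation matrices of the two copulas, and let $\Theta$ be the $2k\times2k$ matrix $\mathrm{diag}(\Omega,-\tilde\Omega)$. Taking logarithms in (2) gives
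$$
\sum_{\alpha<\beta}\Theta_{\alpha\beta}h_\alpha(\ell_\alpha z)h_\beta(\ell_\beta z)+\sum_\alpha a_\alpha(\ell_\alpha z)=\text{const},
\qquad a_\alpha=\tfrac12\Theta_{\alpha\alpha}h_\alpha^2-\epsilon_\alpha w_\alpha.\tag{4}
$$
Call $\alpha$ **coupled** if $\Theta_{\alpha\beta}\ne0$ for some $\beta\ne\alpha$. If $\alpha$ is uncoupled, then $\Theta_{\alpha\alpha}=\epsilon_\alpha$ and $a_\alpha=-\epsilon_\alpha\log q_\alpha+\text{const}$. Call $v\in\mathbb R^k$ **admissible** if every $\ell_\alpha v$ is nonzero.

For each $\alpha$, write (4) as
$$
h_\alpha(\ell_\alpha z)B_\alpha(z)+a_\alpha(\ell_\alpha z)=R_\alpha(z),
\qquad B_\alpha(z)=\sum_{\beta\ne\alpha}\Theta_{\alpha\beta}h_\beta(\ell_\beta z).\tag{5}
$$
The functions $B_\alpha$ and $R_\alpha$ involve only indices $\beta\ne\alpha$. They involve them only through $a_\beta$ and, when $\beta$ is coupled, through $h_\beta$.

**Step 1: analyticity.** Let $m=2k-1$ and fix $\alpha$. For each $\beta\ne\alpha$, differentiate (4) once along a vector $v_\beta$ with $\ell_\beta v_\beta=0$ and $\ell_\alpha v_\beta=1$. This expresses $a_\alpha^{(m)}(\ell_\alpha z)$ as a polynomial in the quantities $h_\beta^{(l)}(\ell_\beta z)$, for $\beta\le 2k$ and $l\le m$.

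The highest derivative in $a_\alpha^{(m)}$ occurs as $-\epsilon_\alpha h_\alpha^{(m+1)}/h_\alpha'$, so we can solve for $h_\alpha^{(m+1)}$. On an admissible line $z=tv$, these quantities therefore satisfy a closed system of ordinary differential equations. Its right side is rational, and its denominators are powers of the positive functions $h_\alpha'$. Hence every $h_\alpha$ is real analytic on $\mathbb R$.

**Step 2: entire extension.** Let $r_\alpha\in(0,\infty]$ be the radius of the largest disc about $0$ on which $a_\alpha$, and also $h_\alpha$ if $\alpha$ is coupled, extend holomorphically. For coupled $\alpha$, the function $w_\alpha$ extends too. So $h_\alpha'=e^{w_\alpha}$ has no zeros in that disc.

Suppose that some radius is finite. No two forms are proportional, so for a generic $v$ a unique $\alpha$ minimizes $r_\alpha/|\ell_\alpha v|$. On the line $z=xv/\ell_\alpha v$, the functions $B_\alpha$, $R_\alpha$ and their partial derivatives are then holomorphic in a disc $|x|<r'$ with $r'>r_\alpha$.

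If $\alpha$ is uncoupled, (5) extends $a_\alpha$ to this disc. Otherwise choose $\beta\ne\alpha$ with $\Theta_{\alpha\beta}\ne0$. Choose $e$ with $\ell_\beta e=1$ on which the other forms of the same family vanish. Differentiating (5) along $e$ gives
$$
h_\alpha(\ell_\alpha z)=\frac{\partial_eR_\alpha(z)}{\Theta_{\alpha\beta}\,h_\beta'(\ell_\beta z)}.
$$
This extends $h_\alpha$ to $|x|<r'$, and then (5) extends $a_\alpha$. Both cases contradict the definition of $r_\alpha$. So all the radii are infinite.

**Step 3: no axis can dominate.** Define
$$
m_\alpha(r)=1+r+\max_{|x|\le r}
\begin{cases}|h_\alpha(x)|^2+|w_\alpha(x)|,&\alpha\text{ coupled},\\ |a_\alpha(x)|,&\alpha\text{ uncoupled}.\end{cases}
$$
We claim that for each admissible $v$ and each $\theta\in(1,2]$ there is $C$ such that
$$
m_\alpha(|\ell_\alpha v|t)\le C\max_{\beta\ne\alpha}m_\beta(\theta|\ell_\beta v|t)\qquad\text{for all }t\ge1.\tag{6}
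$$
Let $L$ be the maximum on the right, and put $R=|\ell_\alpha v|t$. On the line $z=xv/\ell_\alpha v$, for $|x|\le\theta R$, we have $|B_\alpha|\le C\sqrt L$ and $|R_\alpha|\le CL$. This proves (6) for uncoupled $\alpha$. For coupled $\alpha$, equation (5) and $\Theta_{\alpha\alpha}\ne0$ give
$$
|h_\alpha(x)|^2\le C(L+|w_\alpha(x)|),\qquad|x|\le\theta R.\tag{7}
$$

Put $g(s)=\max_{|x|\le s}|w_\alpha|$. Take $R\le s<s'\le\theta R$, let $s''$ be their midpoint, and put $\lambda=R/(s'-s)\ge1$. Cauchy's estimate and (7) show that on $|x|\le s''$,
$$\operatorname{Re}w_\alpha=\log|h_\alpha'|\le C+\log\lambda+\log(L+g(s')).$$
The Borel–Carathéodory inequality states that
$$g(s)\le\frac{2s}{s''-s}\max_{|x|\le s''}\operatorname{Re}w_\alpha+\frac{s''+s}{s''-s}|w_\alpha(0)|.$$
Therefore
$$
g(s)\le C\lambda\big(\lambda+\sqrt{L+g(s')}\big)\le\tfrac18g(s')+C'(L+\lambda^2).
$$
Iterate this along $s_j=\theta R-2^{-j}(\theta-1)R$, for which $\lambda_j=2^{j+1}/(\theta-1)$. Since $g(\theta R)<\infty$,
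$$g(R)\le C'\sum_{j\ge0}8^{-j}(L+\lambda_j^2)\le C''L.$$
Together with (7), this proves (6).

**Step 4: polynomial growth.** Choose $\binom{2k}2+1$ generic admissible vectors $v_p$. For each pair $\alpha\ne\beta$, the ratios $|\ell_\alpha v_p|/|\ell_\beta v_p|$ are then distinct. Choose $\theta\in(1,2]$ so that any two ratios for the same pair differ by a factor greater than $\theta^4$. Let $\kappa$ be the largest of all the ratios, and let $C>1$ satisfy (6) for all $\alpha$ and $p$.

For large $L$, put $\varrho_\alpha(L)=m_\alpha^{-1}(L)$ and $t_{\alpha p}=\varrho_\alpha(L)/|\ell_\alpha v_p|$. Each pair satisfies $t_{\alpha p}/t_{\beta p}\in[\theta^{-2},\theta^2]$ for at most one $p$. So for some $p$, no pair does. Let $\alpha$ minimize $t_{\alpha p}$ for this $p$. Applying (6) with $t=\theta t_{\alpha p}$, and using minimality, gives
$$
\varrho_\alpha(CL)\ge\theta\varrho_\alpha(L),\qquad \varrho_\alpha(L)\le\kappa\min_\beta\varrho_\beta(L).
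$$

Repeat this at the levels $L,CL,C^2L,\dots$. Until $\min_\beta\varrho_\beta$ has doubled, each index can be selected at most $1+\log_\theta(2\kappa)$ times. Hence there is a fixed $N$ with
$$\min_\beta\varrho_\beta(C^NL)\ge2\min_\beta\varrho_\beta(L)$$
for all large $L$. Thus every $m_\alpha$ grows at most polynomially.

**Step 5: conclusion.** By Liouville's theorem, every $a_\alpha$ and every coupled $h_\alpha$ is a polynomial. A coupled $h_\alpha'$ has no zeros, so $h_\alpha$ is affine and $\ell_\alpha S$ is Gaussian.

By (4), $\sum_\alpha a_\alpha(\ell_\alpha z)$ now has degree at most two. Suppose that the largest degree of an $a_\alpha$ is $\nu\ge3$. Comparing leading terms gives
$$\sum_ib_iz_i^\nu=\sum_a\tilde b_a(Mz)_a^\nu\not\equiv0.$$
The Hessian of the left side has less than its maximal rank exactly on $\bigcup_{b_i\ne0}\{z_i=0\}$. For the right side, the corresponding set is $\bigcup_{\tilde b_a\ne0}\{(Mz)_a=0\}$. These sets coincide, so some index is shared, a contradiction. Hence each uncoupled $\log q_\alpha$ is quadratic, and $q_\alpha$ is Gaussian. ∎

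### B.2 The general case

Permute rows and columns so that
$$
M=\begin{pmatrix}T&0\\ *&M_0\end{pmatrix},
$$
where $T$ is lower triangular of the largest possible size $s\ge0$. By maximality, no row of $M_0$ has exactly one nonzero entry. Scaling a coordinate by a nonzero constant preserves the Gaussian copula model, so assume $T_{ii}=1$. Write $V=MS\overset d=\tilde f(\tilde X)$.

For $l\le s$, conditioning on $S_{\le l}=y$ is the same as conditioning on $V_{\le l}$. Discard the countably many hyperplanes on which a coordinate of either vector is an atom. On what remains, $y$ determines both $X_{\le l}$ and $\tilde X_{\le l}$. The remaining latent variables are then Gaussian, with invertible covariance matrices that do not depend on $y$. The law of $S_{\le l}$ is not singular, so both descriptions hold for a set of $y$ of positive Lebesgue measure.

**Factors $i>s$.** Take $l=s$ and one such $y$. Conditionally, $S_{>s}$ and $M_0S_{>s}$ have Gaussian copulas. The conditional law of $S_{>s}$ is equivalent to its unconditional law, so it is not singular. By Proposition B.1, $f_i(\mu+\sigma\xi)$ is Gaussian for some $\mu$ and some $\sigma>0$, where $\xi\sim N(0,1)$. Since $f_i$ is monotone, it is affine.

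**Factors $i\le s$.** Here $V_i=S_i+\lambda(S_{<i})$ for a linear form $\lambda$. If $\lambda=0$, then $S_i$ is retained. Otherwise take $l=i-1$. Two nondecreasing functions of $\xi$ with the same law agree almost everywhere, so
$$
f_i(\mu(y)+\sigma\xi)+\lambda(y)=\tilde f_i(\tilde\mu(y)+\tilde\sigma\xi)\quad\text{for almost every }\xi.
$$
Put $f(x)=f_i(\sigma x)$ and $\vartheta=\mu/\sigma-\tilde\mu/\tilde\sigma$. The identity becomes
$$f(x+\vartheta(y))+\lambda(y)=\tilde f_i(\tilde\sigma x)\quad\text{for almost every }x.$$
Since $\lambda(y)$ takes uncountably many values, so does $\vartheta(y)$. The Stieltjes measure $df$ is invariant under translation by every difference $\vartheta(y)-\vartheta(y')$, and hence under a dense subgroup of $\mathbb R$. It is therefore a multiple of Lebesgue measure, and $f_i$ is affine. This proves (a).

**Part (b).** If $S_1$ and $S_2$ are Gaussian, replacing $S_1$ by $S_1+S_2$ preserves the Gaussian copula model. Conversely, suppose that $S_1,\dots,S_{k-1}$ are non-Gaussian. By (a), we may assume $V_j=S_j$ for $j<k$.

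If the last row of $M$ is not a multiple of $e_k^T$, then (a), applied to $M$ and to $M^{-1}$, shows that $S_k$ and $V_k$ are Gaussian. There are no atoms, so their conditional means given $S_{<k}$ are affine in the variables $X_j=\Phi^{-1}F_j(S_j)$. Hence $\sum_{j<k}M_{kj}f_j(X_j)$ is affine in $X_{<k}$. This forces $M_{kj}=0$ for all $j<k$, a contradiction. ∎

## Appendix C. Proof of Proposition 3.1

Copulas are 1-Lipschitz in each argument, and $\int|1\{a\le t\}-1\{b\le t\}|\,d\Phi(t)\le|a-b|/\sqrt{2\pi}$. So for any coupling of $V$ and $V'$,
$$
|D(V)-D(V')|\le\mathbb E\|V-V'\|_1.\tag{8}
$$

### C.1 Part (a)

If $D(MS)=0$, right continuity shows that $MS$ has copula $C_\Sigma$ for some correlation matrix $\Sigma$. Suppose that $\Sigma$ is not invertible. Then, away from the atoms, one coordinate of $MS$ is a Borel function of the others. The law would be singular, which is excluded. So Theorem 3.1(a) applies, and the unit variances give $M\in\mathcal P(k)$. The converse is immediate.

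### C.2 Part (b)

Suppose that the bound fails. By compactness, (8) and part (a), it fails along a sequence converging to some $P\in\mathcal P(k)$. Replacing $S$ by $PS$, we get $M_m=I+\varepsilon_mK_m$ with
$$\varepsilon_m\downarrow0,\qquad K_m\to K\ne0,\qquad D(M_mS)=o(\varepsilon_m).$$
The unit variances give $\mathrm{diag}(K\Gamma)=0$. So it suffices to prove that $K$ is diagonal, which would force $K=0$.

Let $F^m$ and $F$ be the distribution functions of $M_mS$ and $S$. Write $F^m_\bullet$ and $F_\bullet$ for their vectors of marginals. Let $\Sigma_m$ attain $D(M_mS)$. Along a subsequence $\Sigma_m\to\Sigma$, and $F=C_\Sigma(F_\bullet)$. As in C.1, $\Sigma$ is invertible. Write $S=f(X)$ with $X\sim N(0,\Sigma)$.

**Case 1: every factor has an atom.** Let $a$ be an atom of $S_i$, and suppose that $K_{ij}\ne0$ for some $j\ne i$. On $\{S_i=a\}$, the variable $(KS)_i$ is a nonconstant affine function $g(S_{-i})$.

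Substitute $t_i=a+\varepsilon_ms$ in the integral defining $D$. For almost every $(s,t_{-i})$,
$$
F^m(t)\to\mathbb P(S_i<a,\ S_{-i}\le t_{-i})+\mathbb P(S_i=a,\ g\le s,\ S_{-i}\le t_{-i}),
$$
$$
C_{\Sigma_m}(F^m_\bullet(t))\to\mathbb P(\Phi(X_i)\le u(s),\ S_{-i}\le t_{-i}),
$$
where $u(s)=F_i(a-)+\mathbb P(S_i=a,\,g\le s)$. Since $D(M_mS)=o(\varepsilon_m)$, Fatou's lemma shows that the two limits agree almost everywhere. So for almost every $s$,
$$
\mathbb P(S_i=a,\ g\le s,\ S_{-i}\in\cdot\,)=\mathbb P(F_i(a-)<\Phi(X_i)\le u(s),\ S_{-i}\in\cdot\,).
$$
Choose such an $s$ with $0<\mathbb P(g\le s)<1$. Because $X$ has a positive density, the right side gives positive mass to $\{g>s\}$. The left side gives it none. This contradiction shows that $K$ is diagonal.

**Case 2: every $q_j$ is continuous and positive on its interval $I_j$.** Now $h_j=f_j^{-1}$ is a $C^1$ diffeomorphism from $I_j$ to $\mathbb R$. Let $p$ be the density of $S$, and put $\Omega=\Sigma^{-1}$.

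*The linearized equation.* The derivative of $\Sigma\mapsto C_\Sigma(F_\bullet)$ in a direction $\dot\Sigma$ is
$$t\mapsto\int_{z\le t}p(z)\,\pi(h(z))\,dz,\qquad \pi(x)=\tfrac12\big(x^T\Omega\dot\Sigma\Omega x-\mathrm{tr}\,\Omega\dot\Sigma\big).$$
This derivative is injective in $\dot\Sigma$. The estimates behind (8) give $\|C_{\Sigma_m}(F_\bullet)-F\|_{L^1(\gamma)}=O(\varepsilon_m)$. Hence $\Sigma_m-\Sigma=O(\varepsilon_m)$, and we may assume that $(\Sigma_m-\Sigma)/\varepsilon_m\to\dot\Sigma$.

Changing one argument at a time gives
$$
C_{\Sigma_m}(F^m_\bullet)-C_{\Sigma_m}(F_\bullet)=\sum_jb_j^m(t)\,(F_j^m-F_j)(t_j),\qquad0\le b_j^m\le1.
$$
Here $b_j^m(t)\to b_j(t)=\mathbb P(S_{-j}\le t_{-j}\mid S_j=t_j)$, uniformly for $t_j$ in compact subsets of $I_j$. For a test function $\psi$, put $\chi_m(t_j)=\int\psi b_j^m\,dt_{-j}$ and $\chi(t_j)=\int\psi b_j\,dt_{-j}$. Dominated convergence gives
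$$
\varepsilon_m^{-1}\int\chi_m\,(F_j^m-F_j)=-\varepsilon_m^{-1}\,\mathbb E\int_{S_j}^{(M_mS)_j}\chi_m\ \longrightarrow\ -\int\chi\,u_jq_j,
$$
where $u_j(t)=\mathbb E[(KS)_j\mid S_j=t]$. Also,
$$\varepsilon_m^{-1}\mathbb E[\psi(M_mS)-\psi(S)]\to\mathbb E[\nabla\psi(S)\cdot KS].$$
By hypothesis, $\varepsilon_m^{-1}(F^m-C_{\Sigma_m}(F^m_\bullet))\to0$ locally in $L^1$. Apply $\partial_1\cdots\partial_k$ and combine these limits. As distributions on all of $\mathbb R^k$,
$$
\sum_j\partial_j\Big\{p(z)\big[(Kz)_j-u_j(z_j)\big]\Big\}=-p(z)\,\pi(h(z)).\tag{9}
$$

Suppose that row $i$ of $K$ has a nonzero off-diagonal entry. Then $G_i(x)=\sum_{l\ne i}K_{il}f_l(x_l)$ is not affine, because no factor is Gaussian. Put $\omega(x)=\sum_{l\ne i}\Omega_{il}x_l$. In both subcases below, we show that $S_i$ is Gaussian, a contradiction. Each identity used is a finite sum of tensor products. We may therefore reduce its $i$th factor modulo a subspace of univariate distributions, and a bar denotes this reduction.

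*Subcase $\omega=0$.* Here $p=q_i\otimes p_0$. Reduce (9) modulo $\mathrm{span}(q_i,zq_i)$. All terms with $j\ne i$ disappear, leaving
$$
\overline{q_i'}\otimes p_0G_i(h)+\overline{q_ih_i}\otimes p_0\lambda(h)+\bar r\otimes p_0=0,
$$
for a linear form $\lambda$ in the other coordinates and a univariate distribution $r$. Since $G_i$ is not affine, $\overline{q_i'}=0$. Thus $q_i'=(a+bz)q_i$ on all of $\mathbb R$, and $q_i$ is Gaussian.

*Subcase $\omega\ne0$.* Test (9) against $\chi\circ h$, with $\chi$ smooth and compactly supported. This is allowed because (9) is of first order with locally integrable coefficients. With $\varphi_j=h_j'\circ f_j$, we obtain
$$
\sum_j\big(\partial_j-(\Omega x)_j\big)\big\{\varphi_j(x_j)G_j(x)+g_j(x_j)\big\}=-\pi(x)
$$
for locally integrable functions $g_j$. Reduce this modulo $E=\mathrm{span}(1,x,f_i,xf_i)$. All terms with $j\ne i$ disappear, leaving
$$
\overline{\varphi_i'-\Omega_{ii}x\varphi_i}\otimes G_i-\overline{\varphi_i}\otimes\omega G_i-\overline{g_i}\otimes\omega+\bar r\otimes1=0.
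$$

The functions $G_i,\omega G_i,\omega,1$ are linearly independent. To see this, suppose that $(a+b\omega)G_i=a'+b'\omega$. If $b\ne0$, the right side vanishes where $a+b\omega$ does, so $G_i$ is constant. If $b=0$ and $a\ne0$, then $G_i$ is affine. Both are impossible. It follows that $\varphi_i$ and $\varphi_i'-\Omega_{ii}x\varphi_i$ lie in $E$.

Write $h=h_i$. The first inclusion says that $h'=A_1h+A_0$ on $I_i$, where $A_0,A_1$ are affine functions of $z$. So $h$ extends to an entire function. Since $h$ maps $I_i$ onto $\mathbb R$, we have $I_i=\mathbb R$. If $A_1=0$, then $h$ is an increasing polynomial of degree at most two, and hence affine.

If $A_1\ne0$, the second inclusion says that
$$h''=h'\,(\Omega_{ii}hh'+A_3h+A_2)$$
for affine $A_2,A_3$. Substitute $h'=A_1h+A_0$. The left side has degree at most one in $h$, while the right side has leading term $\Omega_{ii}A_1^2h^3$. So $h$ is algebraic and entire, and therefore a polynomial. Comparing degrees in $h'=A_1h+A_0$ shows that $h$ is affine. Thus $S_i$ is Gaussian. ∎

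## Appendix D. Proofs of Theorem 4.1 and the corollaries

### D.1 Proof of Theorem 4.1

Let $Z^o=Z-\mathbb EZ$, let $\widetilde Z$ be $Z$ with its sample column means removed, and put $U=\widetilde Z(\widetilde Z^T\widetilde Z)^{-1/2}$. Centering is a projection, so
$$\|\breve A-\widetilde ZBY^T\|\le\|A-ZBY^T\|.$$
Finite fourth moments give $\widetilde Z^T\widetilde Z/n=\Gamma+O_p(n^{-1/2})$. The matrix $\Gamma$ is invertible because the law of $S$ is not singular. By Wedin's $\sin\Theta$ theorem, there is an orthogonal $O$ with
$$\|\widehat U-UO\|_F\le C\,\frac{\|A-ZBY^T\|}{\sigma_k(\widetilde ZBY^T)}=O_p(\delta_n).$$
Therefore
$$
\sqrt n\,\widehat U=Z^o\Gamma^{-1/2}O+R,\qquad \|R\|_F=O_p(\sqrt n\,\delta_n).\tag{10}
$$

For $W$ with unit columns, put $M_W=(\Gamma^{-1/2}OW)^T$. This maps the invertible $W$ onto $\mathcal M$, and $W^TW=M_W\Gamma M_W^T$.

Intersections of at most $k$ half-spaces form a Vapnik–Chervonenkis class. The empirical law of the rows of $Z^o$ therefore approximates their probabilities uniformly within $O_p(n^{-1/2})$. Together with (8) and (10), this gives
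$$
\sup_W\big|D(\sqrt n\,\widehat UW)-D(M_WS)\big|=O_p(\delta_n).
$$

At the $W$ with $M_W=I$, criterion (1) is $O_p(\delta_n)$. So it is also $O_p(\delta_n)$ at $\widehat W$. By (8), the same holds for a minimizer over a $\delta_n$-net. Since $|\det W|\le1$, the matrix $\widehat M=M_{\widehat W}$ satisfies
$$
D(\widehat MS)=O_p(\delta_n),\qquad |\det\widehat M|^{-1}=O_p(1).
$$

The sets $\{M\in\mathcal M:|\det M|\ge\tau\}$ are compact. By (8) and Proposition 3.1(a), there are $P_n\in\mathcal P(k)$ with $\eta_n=\|\widehat M^T-P_n\|\to0$ in probability. Under Assumption 2, Proposition 3.1(b) gives $\eta_n=O_p(\delta_n)$. The identities
$$\widehat Z-Z^oP_n=Z^o(\widehat M^T-P_n)+R\widehat W,\qquad\widehat\Gamma=\widehat M\Gamma\widehat M^T$$
bound the first two errors by $O_p(\eta_n+\delta_n)$.

Finally, $\widehat Z^+=(\widehat Z^T\widehat Z)^{-1}\widehat Z^T$ has norm $O_p(n^{-1/2})$, and
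$$\widehat\Lambda-P_n^TBY^T=\widehat Z^+(\widetilde Z-\widehat ZP_n^T)BY^T+\widehat Z^+(\breve A-\widetilde ZBY^T).$$
This gives the same bound for the third error. ∎

### D.2 Proofs of Corollaries 5.1, 5.2 and 5.3

*Corollary 5.1.* Under the stated rank condition, the covariance of $x$ determines the diagonal noise covariance in a $k$-factor model (Anderson and Rubin, 1956, Theorem 5.1). Dividing characteristic functions then determines the law of $\Lambda^TS$. Two representations of this law have the same column space, so their factors are related in law by an invertible matrix. Theorem 3.1(a) and the unit variances make this matrix a signed permutation. ∎

*Corollary 5.2.* Given a second representation with weights $\tilde\Psi$, Theorem 3.1(b) gives $I-\tilde\Psi=M(I-\Psi)$ for a scaled permutation $M$. By acyclicity, only the identity permutation of the rows of $I-\Psi$ leaves no zero on the diagonal. Both matrices have unit diagonal, so $M=I$. ∎

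*Corollary 5.3.* Condition on $Z$ and $Y$. Let $\lambda=O_p(\rho_n\zeta_n)$ bound all the means, and put $E=A-\rho_nZBY^T$. For $t=1/(1+\sqrt\lambda)$, we have $\mathbb Ee^{\pm tE_{ij}}\le e^{\lambda t^2}\le1+2\lambda t^2$. Hence
$$\mathbb E|E_{ij}|^m\le4\lambda\,m!\,(1+\sqrt\lambda)^{m-2}\qquad\text{for all }m\ge2.$$
The subexponential matrix Bernstein inequality (Tropp, 2012, Theorem 6.2), applied to the symmetric dilation of $E$, gives
$$
\mathbb P(\|E\|\ge s)\le2(n+d)\exp\left(-\frac{s^2}{16\lambda\max(n,d)+2(1+\sqrt\lambda)s}\right).
$$
Since $\delta_n\to0$ implies $\Delta_n\ge\log n$ eventually, $\|E\|=O_p(\sqrt{\Delta_n\zeta_n\log n})$. Dividing by $\sqrt n\,\sigma_k(\rho_nBY^T)\ge c'\Delta_n$ gives $O_p(\delta_n)$. Finally, $\Delta_n\le n$ gives $\delta_n\ge n^{-1/2}$. ∎
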